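\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal solutions by inverse iteration]{Multiple nodal solutions to Yamabe-type equations by inverse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two multiplicity theorems of Clapp and Fern\'andez for symmetric nodal solutions of
\[
-\operatorname{div}_g(a\nabla_g u)+bu=c|u|^{2^*-2}u
\]
on a closed Riemannian manifold, including the case of finite orbits and the energy bounds. We iterate the normalized solution operator of the equation and apply the Borsuk--Ulam theorem to the trajectories. Compactness follows from one local estimate. No gradient flow, deformation lemma, genus or blow-up analysis is needed.
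\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\geq3$, with scalar curvature $R_g$, and let $2^*:=\frac{2m}{m-2}$. The metrics of constant scalar curvature conformal to $g$ correspond to the positive solutions of the Yamabe equation
\[
-\operatorname{div}_g\nabla_gu+\tfrac{m-2}{4(m-1)}R_gu=\kappa|u|^{2^*-2}u,\qquad\kappa\in\mathbb R.
\]
Much less is known about its nodal, that is, sign-changing, solutions than about the positive ones. Ding \cite{di} used symmetries to find infinitely many on the round sphere. Clapp and Fern\'andez \cite{cf} extended this to the following setting.

Let $\Gamma$ be a closed group of isometries of $(M,g)$. Write $\Gamma q$ for the orbit of $q\in M$, $\#\Gamma q$ for its cardinality, and $H^1_g(M)^\Gamma$ for the space of $\Gamma$-invariant functions in $H^1_g(M)$. Given $\Gamma$-invariant $a,b,c\in\mathcal C^\infty(M)$ with $a,c>0$, consider the problem
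\begin{equation}\label{eq:problem}
-\operatorname{div}_g(a\nabla_gu)+bu=c|u|^{2^*-2}u,\qquad u\in H^1_g(M)^\Gamma.
\end{equation}
Our purpose is to give a simpler proof of the two main results of \cite{cf}, Theorems 1.1 and 1.3 there. The first concerns actions without finite orbits.

\begin{theorem}\label{thm:main1}
Suppose that $-\operatorname{div}_g(a\nabla_g)+b$ is coercive on $H^1_g(M)^\Gamma$ and that all orbits satisfy $1\leq\dim(\Gamma q)<m$. Then \eqref{eq:problem} has a positive solution and infinitely many nodal solutions.
\end{theorem}

The second allows finite orbits, provided they are large. Let $S$ be the largest constant such that $S\|\varphi\|_{L^{2^*}}^2\leq\|\nabla\varphi\|_{L^2}^2$ for all $\varphi\in\mathcal C_c^\infty(\mathbb R^m)$, and set
\[
\ell^\Gamma:=\min_{q\in M}\frac{a(q)^{m/2}\,\#\Gamma q}{c(q)^{(m-2)/2}}\in(0,\infty].
\]
Now $g$ and $\Gamma$ may vary. The fixed data are $a,b,c\in\mathcal C^\infty(M)$ with $a,c>0$, a nonempty open set $\Omega\subset M$, a metric $h$ on $\Omega$, and a compact group $\Lambda$ of isometries of $(\Omega,h)$ whose orbits have dimension less than $m$. We require that $a,b,c$ be $\Lambda$-invariant in $\Omega$, and that $-\operatorname{div}_h(a\nabla_h)+b$ be coercive on the space $\mathcal C_c^\infty(\Omega)^\Lambda$ of invariant test functions.

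\begin{theorem}\label{thm:main2}
There are numbers $0<\ell_1<\ell_2<\cdots$, depending only on these data, for which the following holds. Let $k\geq1$, let $g$ be a metric on $M$, and let $\Gamma$ be a closed group of isometries of $(M,g)$ such that
\begin{enumerate}
\item $g$ coincides with $h$ on $\Omega$;
\item $\Gamma$ acts on $\Omega$ as a subgroup of $\Lambda$, and leaves $a,b,c$ invariant on $M$;
\item $-\operatorname{div}_g(a\nabla_g)+b$ is coercive on $H^1_g(M)^\Gamma$;
\item $\ell^\Gamma>\ell_k$.
\end{enumerate}
Then \eqref{eq:problem} has $k$ distinct pairs of solutions $\pm u_1,\dots,\pm u_k$, with $u_1$ positive, $u_2,\dots,u_k$ nodal, and
\begin{equation}\label{eq:bound}
\int_Mc|u_j|^{2^*}dV_g\leq\ell_jS^{m/2},\qquad j=1,\dots,k.
\end{equation}
\end{theorem}

Our argument also yields this conclusion for the particular numbers $\ell_k$ constructed in \cite{cf}; see Remark \ref{rem:constants}.

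The proof in \cite{cf} has two parts. One is a blow-up analysis of Palais--Smale sequences, in the manner of Struwe \cite{s}. The other is a minimax principle, modeled on \cite{cp}, which uses strictly invariant sets of the gradient flow, a relative genus, and the topology of the Nehari manifold. Corro, Fern\'andez and Perales \cite{cfp} extended this principle to foliations, and Clapp and Culebro \cite{cc} proved a version for exterior domains. For positive-dimensional orbits, Fern\'andez \cite{f} recently treated conformal operators of any order by combining a compact embedding of Hebey--Vaugon type \cite{hv} with an abstract theorem of Weth \cite{w}, which also rests on the gradient flow.

We use instead the map $T$ which solves the linear equation with right-hand side $c|u|^{2^*-2}u$ and normalizes the result. Its fixed points give solutions, and H\"older's inequality shows that each step lowers the Sobolev quotient by an amount that controls the length of the step. Consequently, no trajectory passes very close to both $v$ and $-v$ if $v$ is an isolated fixed point. Nor does a trajectory pass very close to both the nonnegative and the nonpositive functions. Sorting the points of a finite-dimensional sphere by where their trajectories go, we obtain a cover to which the Borsuk--Ulam theorem applies directly. Compactness is proved without rescaling: an invariant function has at most $1/N$ of its mass in a ball with $N$ disjoint translates, so Sobolev's inequality in that ball absorbs the nonlinear term.

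Several ingredients are borrowed. The map $T$ is the nonlinear inverse iteration, whose monotonicity is well known; see Hynd and Lindgren \cite{hl} and Ercole \cite{e}, and \cite{jnrs} for a bound on the steps of the kind given in Lemma \ref{lem:descent}. Iterations have been used in Lusternik--Schnirelmann theory by Kratochv\'il and Ne\v{c}as \cite{kn} and by Rudyak and Schlenk \cite{rs}, and counting by covers is the classical idea of that theory. The estimate in Lemma \ref{lem:cone} is the one behind the invariant neighborhoods of cones in \cite{blw,cp,cf}. The cut-off computation in Section \ref{sec:compactness} is standard in concentration-compactness \cite{l,s}; a version with a non-sharp constant is one step of the blow-up analysis in \cite{cf}. Test functions with disjoint supports are used as in \cite{cfa,cf}. What we add is the observation that, put together in this way, these elementary facts already prove both theorems.

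In Section \ref{sec:main} we deduce Theorems \ref{thm:main1} and \ref{thm:main2} from two statements about $T$, which are proved in Sections \ref{sec:compactness} and \ref{sec:nodal}.

\section{Proof of the main results}\label{sec:main}

Assume that $-\operatorname{div}_g(a\nabla_g)+b$ is coercive on $H:=H^1_g(M)^\Gamma$. We write $p:=2^*$, so that $\frac2p+\frac2m=1$, and omit $dV_g$ from integrals. For $u,v\in H^1_g(M)$ set
\[
\langle u,v\rangle:=\int_M\left[a\langle\nabla u,\nabla v\rangle_g+buv\right],\qquad|u|_p:=\Big(\int_Mc|u|^p\Big)^{1/p}.
\]
The form $\langle\cdot,\cdot\rangle$ is bounded on $H^1_g(M)$. On $H$ it is a scalar product whose norm $\|\cdot\|$ is equivalent to the usual one. Hence $|u|_p\leq C_0\|u\|$ on $H$ for some $C_0>0$, and
\[
E(u):=\left(\|u\|/|u|_p\right)^m\geq C_0^{-m}\qquad\text{for }u\in H\smallsetminus\{0\}.
\]
Let $\Sigma$ be the unit sphere of $H$ and, for $d\in(0,\infty)$, let
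\[
\Sigma^d:=\{u\in\Sigma:E(u)\leq d\}=\{u\in\Sigma:|u|_p\geq d^{-1/m}\}.
\]

For $u\in\Sigma$ let $Gu\in H$ represent the functional $\varphi\mapsto\int_Mc|u|^{p-2}u\varphi$ on $H$. Then $\|Gu\|\geq\langle Gu,u\rangle=|u|_p^p>0$, so we may define
\[
T:\Sigma\to\Sigma,\qquad Tu:=\lambda(u)Gu,\qquad\lambda(u):=\|Gu\|^{-1}.
\]
This map is odd. It is continuous because $u\mapsto|u|^{p-2}u$ is continuous from $L^p$ to $L^{p/(p-1)}$. By construction,
\begin{equation}\label{eq:T}
\langle Tu,\varphi\rangle=\lambda(u)\int_Mc|u|^{p-2}u\varphi,\qquad0<\lambda(u)\leq|u|_p^{-p}.
\end{equation}
This identity holds for all $\varphi\in H^1_g(M)$, invariant or not, since neither side changes when $\varphi$ is replaced by its average over the compact group $\Gamma$.

If $Tv=v$, then \eqref{eq:T} shows that $\lambda(v)=|v|_p^{-p}$ and that
\begin{equation}\label{eq:solution}
u:=\lambda(v)^{1/(p-2)}v\quad\text{solves \eqref{eq:problem}, with}\quad\int_Mc|u|^p=\|u\|^2=E(v).
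\end{equation}
Distinct fixed points give distinct solutions. Weak solutions of \eqref{eq:problem} are of class $\mathcal C^2$ (see \cite{t} or \cite[Appendix B]{s}). So, by the strong maximum principle, $u>0$ if $v\geq0$. This is the only use of the connectedness of $M$.

\begin{definition}
We say that $(PS)^d$ holds if each sequence $(u_n)$ in $\Sigma^d$ with $\|Tu_n-u_n\|\to0$ has a subsequence converging in $H$.
\end{definition}

The limit of such a subsequence is a fixed point of $T$ in $\Sigma^d$.

\begin{theorem}[Compactness]\label{thm:compactness}
If $d<\ell^\Gamma S^{m/2}$, then $(PS)^d$ holds.
\end{theorem}

\begin{theorem}[Sign-changing fixed points]\label{thm:nodal}
Suppose that $(PS)^d$ holds and that $W\cap\Sigma\subset\Sigma^d$ for some subspace $W$ of $H$ of dimension $k\geq1$. Then $\Sigma^d$ contains a nonnegative fixed point of $T$ which minimizes $E$, and at least $k-1$ pairs of sign-changing fixed points.
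\end{theorem}

The subspaces will be spanned by functions $\omega_1,\dots,\omega_k\in H\smallsetminus\{0\}$ with disjoint supports. For $u=\sum t_i\omega_i\neq0$, H\"older's inequality for sums gives $\|u\|^2=\sum E(\omega_i)^{2/m}|t_i\omega_i|_p^2\leq\big(\sum E(\omega_i)\big)^{2/m}|u|_p^2$, that is,
\begin{equation}\label{eq:span}
E(u)\leq E(\omega_1)+\dots+E(\omega_k).
\end{equation}

\begin{lemma}\label{lem:bumps}
If a compact group $\Lambda$ of isometries of an $m$-dimensional manifold $(\Omega,h)$ has an orbit of dimension less than $m$, then there are nonzero functions $\omega_1,\omega_2,\ldots\in\mathcal C_c^\infty(\Omega)^\Lambda$ with pairwise disjoint supports.
\end{lemma}

\begin{proof}
The orbit is a compact submanifold of positive codimension, and the distance $\varrho$ to it is $\Lambda$-invariant. For small $\delta>0$ the set $\{\varrho\leq\delta\}$ is a compact tubular neighborhood, in which $\varrho$ is smooth off the orbit and takes every value in $[0,\delta]$. Take $\omega_i:=\chi_i\circ\varrho$, where the $\chi_i\in\mathcal C_c^\infty(0,\delta)$ are nonzero and have disjoint supports.
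\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main1}}]
All orbits are infinite, so $\ell^\Gamma=\infty$ and $(PS)^d$ holds for every $d$. By Lemma \ref{lem:bumps}, applied to $(M,g)$ and $\Gamma$, the space $H$ has subspaces $W$ of every finite dimension. Apply Theorem \ref{thm:nodal} to each of them with $d:=\max_{W\cap\Sigma}E$, and use \eqref{eq:solution}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main2}}]
Fix $\omega_1,\omega_2,\dots$ as in Lemma \ref{lem:bumps} and set
\[
\ell_j:=S^{-m/2}\big(E(\omega_1)+\dots+E(\omega_j)\big),
\]
where $E(\omega_i)$ is computed in $(\Omega,h)$. Each term is positive, by coercivity on $\mathcal C_c^\infty(\Omega)^\Lambda$. Let $g$ and $\Gamma$ satisfy (1)--(4). Extended by zero, the $\omega_i$ belong to $H$, and $E(\omega_i)$ has the same value for $g$ as for $h$. By \eqref{eq:span}, (4) and Theorem \ref{thm:compactness}, for each $j\leq k$ we may apply Theorem \ref{thm:nodal} with $W=\operatorname{span}\{\omega_1,\dots,\omega_j\}$ and $d=\ell_jS^{m/2}$. In view of \eqref{eq:solution}, the case $j=1$ gives $u_1$. For $j\geq2$ we obtain at least $j-1$ pairs of nodal solutions obeying the $j$-th bound in \eqref{eq:bound}. One of them differs from the $j-2$ nodal pairs already chosen, and we call it $\pm u_j$.
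\end{proof}

\section{Compactness}\label{sec:compactness}

\begin{proof}[Proof of Theorem \ref{thm:compactness}]
Let $u_n\in\Sigma^d$ satisfy $\|Tu_n-u_n\|\to0$. Along a subsequence, there is $u\in H$ such that $w_n:=u_n-u$ tends to $0$ weakly in $H^1_g(M)$, strongly in $L^2$, and almost everywhere. As $M$ is compact, it suffices to show that $\nabla w_n\to0$ in $L^2$ near each point $q\in M$.

Since $d<\ell^\Gamma S^{m/2}$, there are a positive integer $N\leq\#\Gamma q$ and a number $\sigma$ with
\[
(d/N)^{2/m}<\sigma<S\,a(q)\,c(q)^{-2/p}.
\]
A small enough ball $B$ centered at $q$ has $N$ pairwise disjoint translates under $\Gamma$. As $c|u_n|^p$ is invariant, it follows that
\begin{equation}\label{eq:mass}
\int_Bc|u_n|^p\leq\frac1N|u_n|_p^p.
\end{equation}
In normal coordinates at $q$, the functions $g_{ij},a,c$ are as close as we wish to $\delta_{ij},a(q),c(q)$ on $B$ if $B$ is small. So, by the definition of $S$, we may also assume that
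\begin{equation}\label{eq:sobolev}
\sigma|\varphi|_p^2\leq\int_Ma|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1_0(B).
\end{equation}

Take $\eta\in\mathcal C_c^\infty(B)$ equal to $1$ near $q$. Note that $\eta^2w_n\rightharpoonup0$ in $H^1_g(M)$, that $w_n=Tu_n-u+o(1)$ in $H$, and that $|\nabla(\eta w_n)|^2=\langle\nabla w_n,\nabla(\eta^2w_n)\rangle_g+w_n^2|\nabla\eta|^2$. Therefore, by \eqref{eq:T},
\begin{align*}
\int_Ma|\nabla(\eta w_n)|^2&=\langle w_n,\eta^2w_n\rangle+o(1)=\langle Tu_n,\eta^2w_n\rangle+o(1)\\
&=\lambda(u_n)\int_Bc|u_n|^{p-2}(\eta w_n)^2+\lambda(u_n)\int_Bc\eta^2u\,|u_n|^{p-2}w_n+o(1).
\end{align*}
The sequence $|u_n|^{p-2}w_n$ is bounded in $L^{p/(p-1)}$ and tends to $0$ almost everywhere, hence weakly. Since $c\eta^2u\in L^p$ and $\lambda(u_n)\leq d^{p/m}$, the second term tends to $0$. By H\"older's inequality, \eqref{eq:mass} and \eqref{eq:sobolev}, the first term is at most
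\[
|u_n|_p^{-p}\Big(\frac{|u_n|_p^p}{N}\Big)^{2/m}|\eta w_n|_p^2=\Big(\frac{E(u_n)}{N}\Big)^{2/m}|\eta w_n|_p^2\leq\frac{(d/N)^{2/m}}{\sigma}\int_Ma|\nabla(\eta w_n)|^2.
\]
The last coefficient is less than $1$. Hence $\nabla(\eta w_n)\to0$ in $L^2$.
\end{proof}

\section{A fixed point principle for nodal solutions}\label{sec:nodal}

Here we prove Theorem \ref{thm:nodal}, so we assume that $(PS)^d$ holds. On $\Sigma$, the function $F(u):=\frac2m\log E(u)=-2\log|u|_p$ is even, continuous and bounded below.

\begin{lemma}\label{lem:descent}
$\|Tu-u\|^2\leq F(u)-F(Tu)$ for every $u\in\Sigma$.
\end{lemma}

\begin{proof}
Taking $\varphi=u$ in \eqref{eq:T} gives $t:=\langle Tu,u\rangle=\lambda(u)|u|_p^p>0$. Taking $\varphi=Tu$ and using H\"older's inequality gives $1\leq\lambda(u)|u|_p^{p-1}|Tu|_p=t\,|Tu|_p/|u|_p$. Thus
\[
F(u)-F(Tu)\geq-2\log t\geq2-2t=\|Tu-u\|^2.\qedhere
\]
\end{proof}

In particular, $T$ maps $\Sigma^d$ into itself, and the steps $\|T^{n+1}u-T^nu\|$ of each \emph{trajectory} $(T^nu)_{n\geq0}$ tend to $0$. By $(PS)^d$,
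\begin{equation}\label{eq:accumulate}
\text{every trajectory in $\Sigma^d$ has a subsequence converging to a fixed point.}
\end{equation}

\begin{definition}
A relatively open subset $U$ of $\Sigma^d$ is \emph{one-sided} if no trajectory meets both $U$ and $-U$.
\end{definition}

As $T$ is odd, this means that $T^n(U)\cap(-U)=\emptyset$ for all $n\geq0$. We write $u^-:=\min\{u,0\}$.

\begin{lemma}\label{lem:cone}
For small $\rho>0$, the set $U_0:=\{u\in\Sigma^d:|u^-|_p<\rho\}$ is one-sided and contains no sign-changing fixed point.
\end{lemma}

\begin{proof}
Let $u\in\Sigma^d$ and $z:=(Tu)^-\in H$. Since $z\leq0$, \eqref{eq:T} yields
\[
C_0^{-2}|z|_p^2\leq\|z\|^2=\langle Tu,z\rangle\leq\lambda(u)\int_Mc|u^-|^{p-1}|z|\leq d^{p/m}|u^-|_p^{p-1}|z|_p.
\]
As $p>2$, for small $\rho$ we get $|(Tu)^-|_p\leq\frac12|u^-|_p$ on $U_0$. So $T(U_0)\subset U_0$, and the fixed points in $U_0$ are nonnegative. A function in $U_0\cap(-U_0)$ would satisfy $d^{-1/m}\leq|u|_p<2\rho$, which is impossible for small $\rho$.
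\end{proof}

\begin{lemma}\label{lem:isolated}
Every isolated fixed point $v$ of $T:\Sigma^d\to\Sigma^d$ has a one-sided neighborhood.
\end{lemma}

\begin{proof}
Choose $r\in(0,2)$ such that no fixed point in $\Sigma^d$ lies at distance $r$ from $v$. If the claim is false, there are $x_n\in\Sigma^d$ and integers $N_n\geq0$ with $x_n\to v$ and $T^{N_n}x_n\to-v$. Since $\|v-(-v)\|=2>r$, for large $n$ some point $y_n=T^{i_n}x_n$ with $0\leq i_n<N_n$ satisfies
\[
\|y_n-v\|<r\leq\|Ty_n-v\|.
\]
By Lemma \ref{lem:descent},
\[
\|Ty_n-y_n\|^2\leq F(y_n)-F(Ty_n)\leq F(x_n)-F(T^{N_n}x_n)\to F(v)-F(-v)=0.
\]
Hence $\|y_n-v\|\to r$, and $(PS)^d$ produces a fixed point in $\Sigma^d$ at distance $r$ from $v$, contrary to the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Since $\Sigma^d\neq\emptyset$, and $u$ and $|u|$ have the same norms, there are nonnegative $u_n\in\Sigma^d$ with $F(u_n)\to\inf_\Sigma F$. Lemma \ref{lem:descent} gives $\|Tu_n-u_n\|\to0$. So a subsequence converges to a nonnegative fixed point which minimizes $E$.

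We may assume that $\Sigma^d$ contains only finitely many pairs of sign-changing fixed points, say $\pm v_1,\dots,\pm v_s$ with $s\geq0$. The sign-changing functions form an open subset of $H$, so each $v_j$ is an isolated fixed point in $\Sigma^d$ and has a one-sided neighborhood $U_j$. With $U_0$ as in Lemma \ref{lem:cone}, every fixed point in $\Sigma^d$ lies in one of the sets $\pm U_0,\dots,\pm U_s$. On the sphere $\Sigma_W:=W\cap\Sigma$ define
\[
O_j:=\{w\in\Sigma_W:T^nw\in U_j\text{ for some }n\geq0\},\qquad j=0,\dots,s.
\]
These sets are open in $\Sigma_W$, and $O_j\cap(-O_j)=\emptyset$ because $U_j$ is one-sided. By \eqref{eq:accumulate}, the sets $\pm O_0,\dots,\pm O_s$ cover $\Sigma_W$. The function $\delta_j(w):=\operatorname{dist}(w,\Sigma_W\smallsetminus O_j)$ is positive exactly on $O_j$. Therefore the odd continuous map
\[
\Sigma_W\to\mathbb R^{s+1},\qquad w\mapsto\big(\delta_j(w)-\delta_j(-w)\big)_{j=0}^s,
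\]
has no zero. The Borsuk--Ulam theorem \cite[Theorem 2.1.1]{m} says that an odd continuous map $\mathbb S^{k-1}\to\mathbb R^n$ has a zero if $n\leq k-1$. Hence $s\geq k-1$.
\end{proof}

This completes the proof of Theorems \ref{thm:main1} and \ref{thm:main2}.

\begin{remark}\label{rem:constants}
Let $L_j$ be the infimum of $E(\omega_1)+\dots+E(\omega_j)$ over all $j$-tuples of nonzero functions in $\mathcal C_c^\infty(\Omega)^\Lambda$ with disjoint supports. The numbers used in \cite{cf} are $\ell_j=S^{-m/2}L_j$, computed after possibly shrinking $\Omega$. The conclusion of Theorem \ref{thm:main2} holds for them too.

Indeed, assume (1)--(4) with these numbers and fix $d\in(L_k,\ell^\Gamma S^{m/2})$. Note that $L_j\geq L_{j-1}+C_0^{-m}$. The nonnegative minimizer $v_1$ satisfies $E(v_1)\leq L_1$. Let $2\leq j\leq k$, and suppose that fixed points $v_i$ with $E(v_i)\leq L_i$ have been chosen for $i<j$. By \eqref{eq:span} and Theorem \ref{thm:nodal}, there are sign-changing fixed points $z_n\in\Sigma^d\smallsetminus\{\pm v_2,\dots,\pm v_{j-1}\}$ with $E(z_n)\leq L_j+\frac1n$. If $E(z_n)\leq L_j$ for some $n$, set $v_j:=z_n$. Otherwise, by $(PS)^d$, a subsequence converges to a fixed point $v_j$ with $E(v_j)=L_j$. It is new because $L_j>L_{j-1}$. It changes sign because, by Lemma \ref{lem:cone}, the $z_n$ lie outside the open set $U_0\cup(-U_0)$. Now apply \eqref{eq:solution}.
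\end{remark}

\begin{thebibliography}{99}

\bibitem{blw}Bartsch, Thomas; Liu, Zhaoli; Weth, Tobias: Sign changing solutions of superlinear Schr\"odinger equations. Comm. Partial Differential Equations 29 (2004), 25--42.

\bibitem{cc}Clapp, M\'onica; Culebro, Carlos: Multiple nodal solutions to a scalar field equation with double-power nonlinearity and zero mass at infinity. arXiv:2508.15167 (2025).

\bibitem{cfa}Clapp, M\'onica; Faya, Jorge: Multiple solutions to the Bahri--Coron problem in some domains with nontrivial topology. Proc. Amer. Math. Soc. 141 (2013), 4339--4344.

\bibitem{cf}Clapp, M\'onica; Fern\'andez, Juan Carlos: Multiplicity of nodal solutions to the Yamabe problem. Calc. Var. Partial Differential Equations 56 (2017), Paper No. 145. arXiv:1612.02102.

\bibitem{cp}Clapp, M\'onica; Pacella, Filomena: Multiple solutions to the pure critical exponent problem in domains with a hole of arbitrary size. Math. Z. 259 (2008), 575--589.

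\bibitem{cfp}Corro, Diego; Fern\'andez, Juan Carlos; Perales, Raquel: Yamabe problem in the presence of singular Riemannian foliations. arXiv:2202.13109 (2022).

\bibitem{di}Ding, Wei Yue: On a conformally invariant elliptic equation on $\mathbb R^n$. Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{e}Ercole, Grey: Solving an abstract nonlinear eigenvalue problem by the inverse iteration method. arXiv:1708.00116 (2017).

\bibitem{f}Fern\'andez, Juan Carlos: Multiplicity of sign-changing solutions to higher-order $Q$-curvature equations. arXiv:2611.20081 (2026).

\bibitem{hv}Hebey, Emmanuel; Vaugon, Michel: Sobolev spaces in the presence of symmetries. J. Math. Pures Appl. (9) 76 (1997), 859--881.

\bibitem{hl}Hynd, Ryan; Lindgren, Erik: Approximation of the least Rayleigh quotient for degree $p$ homogeneous functionals. arXiv:1602.04700 (2016).

\bibitem{jnrs}Journ\'ee, Michel; Nesterov, Yurii; Richt\'arik, Peter; Sepulchre, Rodolphe: Generalized power method for sparse principal component analysis. J. Mach. Learn. Res. 11 (2010), 517--553.

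\bibitem{kn}Kratochv\'il, Alexander; Ne\v{c}as, Jind\v{r}ich: Gradient methods for the construction of Ljusternik--Schnirelmann critical values. RAIRO Anal. Num\'er. 14 (1980), 43--54.

\bibitem{l}Lions, Pierre-Louis: The concentration-compactness principle in the calculus of variations. The limit case. I. Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{m}Matou\v{s}ek, Ji\v{r}\'i: Using the Borsuk--Ulam theorem. Universitext. Springer-Verlag, Berlin, 2003.

\bibitem{rs}Rudyak, Yuli B.; Schlenk, Felix: Lusternik--Schnirelmann theory for fixed points of maps. Topol. Methods Nonlinear Anal. 21 (2003), 171--194.

\bibitem{s}Struwe, Michael: Variational methods. Second edition. Springer-Verlag, Berlin, 1996.

\bibitem{t}Trudinger, Neil S.: Remarks concerning the conformal deformation of Riemannian structures on compact manifolds. Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 265--274.

\bibitem{w}Weth, Tobias: Nodal solutions to superlinear biharmonic equations via decomposition in dual cones. Topol. Methods Nonlinear Anal. 28 (2006), 33--52.

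\end{thebibliography}
\end{document}
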